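# Pressed Sketches: Linear Multiset Sketches without the Trade-off

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear multiset sketch compresses a vector $v\in\mathbb Z^u$ so that $v$ can be recovered whenever it has at most $n$ non-zero entries, each of absolute value at most $L$. In existing constructions the time per key grows without bound as the size approaches the information-theoretic minimum $\mathrm{OPT}$. This is known to be necessary for broad classes of sketches that are updated in place.

We show that the size of the sketch itself obeys no such trade-off. Our *Pressed Sketch* has $\mathrm{OPT}+o(n)$ bits. It is maintained in $O(\mathrm{OPT})$ bits of working memory with $O(1)$ time per update, and it is written out and decoded in $O(n)$ time. The time bounds are worst-case and hold for all $u\ge 2n$ and $L$ with $\log(uL)\le\operatorname{polylog} n$. For polynomial universes the failure probability is $\exp(-n^{1/3})$, using fixed tables of $o(n)$ bits and no fully random hash functions. In particular, set reconciliation is possible with asymptotically optimal communication and optimal running time at once.

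## 1 Introduction

The elements of $[u]=\{0,\dots,u-1\}$ are called *keys*, and a vector $v\in\mathbb Z^{[u]}$ is read as a signed multiset of keys. A *linear sketch* is a random homomorphism $S$ from $\mathbb Z^{[u]}$ to a finite abelian group, together with a decoder. For a *capacity* $n$ and a *multiplicity limit* $L$, the decoder must recover each fixed vector in
$$\mathcal V(u,n,L)=\{v:\|v\|_0\le n,\ \|v\|_\infty\le L\}$$
with high probability. An update adds $f$ copies of a key, and $v$ is unrestricted between decodings. We write $\mathrm{OPT}=\log|\mathcal V(u,n,L)|$.

The Stuffed IBLT of Klausen, Pagh and Walzer [KPW26] uses $(1+\varepsilon)\mathrm{OPT}$ bits and has update time $O(\varepsilon^{-3})$. They also prove that a peeling-based sketch touching $t$ cells per key has overhead $e^{-O(t)}$ and failure probability $n^{-O(t)}$, and they suspect a general barrier. Xu et al. [X+26] ask for a sketch with vanishing overhead whose update time is an absolute constant. They rule it out when each key writes to predetermined cells of the sketch.

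Both lower bounds concern the array that updates write to. In reconciliation and aggregation, however, the scarce resource is the sketch that is sent. We let the array be a constant factor larger than the sketch, and the dependence of time on overhead disappears.

We use a word RAM with word size $w=\Theta(\log(uL))$ and integer multiplication and division. Increments $f$ have $O(w)$ bits.

**Theorem 1.** *Fix an integer $c\ge2$. For all large $n$ and all $u\ge2n$, $L\ge1$ with $\log(uL)\le\log^c n$, there is a linear sketch with the following properties.*

- **(a)** *It takes $\mathrm{OPT}+O(n/\log^{1/3}n)$ bits, including all hash functions and tables.*
- **(b)** *With $O(\mathrm{OPT})$ bits of working memory, an update takes $O(1)$ time and $S(v)$ is produced on request in $O(n)$ time. Two sketches are added in $O(n)$ time.*
- **(c)** *Decoding takes $O(n)$ time. It recovers each $v\in\mathcal V(u,n,L)$ with probability $1-O(n^{-c})$, and with probability $1-\exp(-n^{1/3})$ if $u\le n^c$.*
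- **(d)** *For any $\eta\in(0,1]$, the working memory can be lowered to $\mathrm{OPT}+O(n/\log^{1/3}n+\eta nw)$ bits, with update time $O(1/\eta)$.*

*All times are worst-case, and the hidden constants depend only on $c$.*

Within its range, the theorem answers four of the five questions that close [KPW26]. Multiplicities may exceed the universe size, $n$ may be a constant fraction of $u$, the failure probability is superpolynomially small, and no constant-time field division is assumed. For $u\ge n^{1+\Omega(1)}$, part (d) gives their memory bound with update time $O(1/\varepsilon)$. Unlike them, we do not track the dependence on $c$.

**What is assumed?** The construction uses fixed tables that depend only on the parameters. They can be generated at random in $o(n)$ time and are then valid with probability $1-O(n^{-c})$. The bound $\exp(-n^{1/3})$ holds for valid tables, so that part of the theorem is non-uniform. Everything else holds with randomly generated tables.

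**Applications.** In set reconciliation, Alice and Bob hold $A,B\subseteq[u]$ with $|A\triangle B|\le n$. Alice sends the sketch of $A$, and Bob subtracts his own and decodes. Signs are not needed here, which saves another $n$ bits.

**Corollary 2.** *For $2n\le u\le n^c$ there is an $\mathbb F_2$-linear sketch for sets of size at most $n$ that has $\log\binom un+O(n/\log^{1/3}n)$ bits, update time $O(1)$, output and decoding time $O(n)$, and failure probability $\exp(-n^{1/3})$.*

### 1.1 Previous Work

| name | bits | update | decoding | failure |
|---|---|---|---|---|
| PinSketch [DORS08] | $n\log u$ | $O(n)$ | $\tilde O(n^2)$ | $0$ |
| IBLT [GM11] | $O(n\log u)$ | $O(1)$ | $O(n)$ | $n^{-c}$ |
| XYZ-Sketch [X+26] | $(1+\varepsilon)n\log u$ | $O(\log\frac1\varepsilon)$ | $O_\varepsilon(n\log u)$ | small constant |
| Stuffed IBLT [KPW26] | $(1+\varepsilon)\mathrm{OPT}$ | $O(\varepsilon^{-3})$ | $O(n\varepsilon^{-3})$ | $n^{-c}$ |
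| Liu et al. [LXYZ26] | $\mathrm{OPT}+O(n)$ | $\operatorname{polylog}n$ | $n^{1+o(1)}$ | $\exp(-n^{1-\Omega(1)})$ |
| **Pressed Sketch** | $\mathrm{OPT}+o(n)$ | $O(1)$ | $O(n)$ | $\exp(-n^{1/3})$ |

*Table 1: Sketches for sets with $n^{1+\Omega(1)}\le u\le n^{O(1)}$. Only the last row needs working memory beyond the sketch. The XYZ-Sketch assumes random keys.*

The smallest of these earlier sketches is that of Liu, Xu, Yang and Zhou [LXYZ26]. It uses free public randomness and has a better exponent in the failure probability than ours. We improve its redundancy, update time and decoding time.

Our closest precedent in coding theory is due to Pfister, Sason and Urbanke [PSU05]. They showed that hidden state symbols let erasure codes approach capacity at bounded cost per symbol, for fixed erasure rates and length tending to infinity. We need explicit finite-length bounds at every erasure rate, and Lemma 6 obtains these by a different construction. We also need time proportional to the number of keys, where a code's time is proportional to its length.

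### 1.2 Technical Overview

Apart from the steps described in Section 2, we use known tools.

- **Successive decoding.** We interleave copies of a gadget and decode their outputs in order, as in polar codes [Arı09].
- **Known positions are cheap.** A value at a known position costs only its own length. This also drives the hinted recovery of [LXYZ26].
- **Quotienting, splitting and backyarding.** A key's location stores part of the key [Cle84], small subproblems share tables [DR09], and a small second sketch repairs the first [BKW24, FLOS24, KPW26].
- **Expanders.** We use Siegel's product construction [Sie04] and majority decoding [SS96, JXHC09]. An expander sketch also does the final clean-up in [LXYZ26].

### 1.3 Outline

Section 2 explains the construction and Section 3 collects tools. Section 4 proves Theorem 1 and Corollary 2. Section 5 discusses lower bounds.

## 2 Overview of the Construction

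**Starting point: tags and payloads.** Hash the keys to many *slots*, so that collisions are rare. A key is then described by its slot and a *payload* of up to $O(w)$ bits. The occupied slots carry little information per key, and we recover them by table lookup from short *tags*. What remains is to recover payloads at known positions.

**Step 1: Shrinking without loss.** There are too many slots to store or scan. We regard each slot as an edge of a graph and keep only the signed sum of the payloads at each vertex. The occupied edges almost form a forest, so the vertex sums almost determine them. These $O(n)$ sums are the *loose form*, and an update changes two of them.

**Step 2: Exposing the redundancy.** In each tree the vertex sums add up to zero, so the last vertex is determined by the others. The number of undetermined vertices is exactly the number of edges of the forest. Reading one vertex across many independent graphs gives a new erasure problem, and the total number of erasures has not grown.

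**Step 3: Pressing.** We repeat Step 2 on a graph of large girth with $5/6$ as many vertices as edges. When most values are erased, we use the dual operation. Each round shortens the problem by a constant factor. A larger girth makes the loss of a round as small as we like *without raising its cost per symbol*. The costs form a geometric series, whatever overhead we aim for.

**Step 4: Repair.** A $1/\operatorname{polylog}n$ fraction of the keys is decoded wrongly. An ordinary IBLT reduces their number to $n^{0.99}$, and an expander sketch recovers the rest.

## 3 Preliminaries

Logarithms are binary and $H$ is the binary entropy function. The *error* of a decoder is the number of coordinates in which its output differs from $v$. A subset is *$p$-random* if it contains each element independently with probability $p$. Put
$$\varepsilon=\log^{-(c+1)}n,\qquad I(u,n)=uH(n/u)+n\log(2L).$$
Then $\varepsilon w=O(1/\log n)$. The function $I$ is homogeneous of degree one. It increases in $u$, and it increases in $n$ for $n\le u/2$. Moreover $I(u,n)=O(nw)$ and $I(u,n)\le\mathrm{OPT}+\log(u+1)$.

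We use two published facts.

- An array of $T$ symbols from an alphabet $A$ fits in $\lceil T\log|A|\rceil$ bits with constant-time reading and writing, given $O(\log T)$ precomputed words [DPT10].
- Let $Y$ be a sum of $k$-wise independent variables in $[0,1]$ with mean at most $\mu$. If $0<\theta\le1$ and $k\ge\theta^2\mu$, then $\Pr[Y\ge(1+\theta)\mu]\le\exp(-\lfloor\theta^2\mu/3\rfloor)$ [SSS95].

### 3.1 Hash Functions

Fix an $O(w)$-bit prime $p^*>8Lun^{c+3}$. An *affine hash* into $\mathbb Z_M$, for $M\le n^{c+3}$, is $x\mapsto((\alpha x+\beta)\bmod p^*)\bmod M$ with $\alpha,\beta$ uniform. Its values are pairwise independent, and each has probability at most $(1+1/n)/M$.

A *fingerprint* $\varphi:[u]\to[n^{c+3}]$ is the identity if $u\le n^c$, and a fresh affine hash otherwise. Let $\gamma$ bound the probability that it fails to be injective on a given set of at most $n$ keys. Thus $\gamma=O(n^{-c})$, and $\gamma=0$ if $u\le n^c$.

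Suppose items are assigned to cells. A set of items is *peelable* if each non-empty subset has a cell containing exactly one of its items. The next two lemmas are standard and are proved in Appendix A.

**Lemma 3.** *If each item picks a random cell in each of four tables of $10k$ cells, a fixed set of at most $k$ items is peelable with probability $1-O(1/k)$.*

**Lemma 4.** *For constant $\beta\in(0,1)$ and $k\le n$, there are a constant $d$ and a map $\Gamma:[n^{c+3}]\to[m]^d$, where $m=\lceil kn^\beta\rceil$, such that*
$$\sum_j|\Gamma_j(Y)|\ge\tfrac{15}{16}\,d\,|Y|\qquad\text{whenever }|Y|\le k.$$
*It is evaluated in $O(1)$ time from a table of $O(kn^{2\beta})$ words. A random table works with probability $1-n^{-c}$.*

Every set of at most $k$ items is peelable with respect to the cells $(j,\Gamma_j(x))$. Hence if we fill the cells with independent uniform elements of $\mathbb Z_M$, the sum of the cells of $x$ is an exactly $k$-wise independent hash function.

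## 4 The Data Structure

### 4.1 A Sketch for Erasures at Constant Cost per Symbol

Let $A$ be an abelian group. An *erasure sketch* of length $T$ is a linear map $\Phi:A^T\to A^{T'}$. Its decoder receives $\Phi(y)$, a set $X$ of erased positions, and the entries of $y$ outside $X$. The sketch comes with a family of *decodable* sets, closed under taking subsets, for which the decoder always returns $y$.

Let $G$ be a directed multigraph with vertices $1,\dots,\nu$ and $g$ edges carrying values $y_e\in A$. Let $X$ be the set of erased edges and $\bar X$ its complement. Cycles and components ignore directions, and $\operatorname{cyc}(X)$ is the set of edges lying on a cycle within $X$. We use two linear maps.

- **Sum step.** Let $z_i$ be the sum of the values entering $i$ minus the sum of those leaving it. Vertex $i$ is *free* if its component in $X$ contains a larger vertex.
- **Potential step** (for connected $G$). Fix a spanning tree. Define $z$ by $z_1=0$ and $z_j-z_i=y_e$ for tree edges $e=(i,j)$. For each of the $g-\nu+1$ other edges $e=(i,j)$, let $t_e=y_e-(z_j-z_i)$. A vertex $i\ne1$ is *free* if it is the smallest of its component in $\bar X$.

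**Lemma 5.** *In both steps the set of free vertices grows with $X$. Given $X$, the values on $\bar X$, and $t$ if present, each non-free $z_i$ can be computed from $z_1,\dots,z_{i-1}$. Moreover:*

1. *In the sum step at most $|X|$ vertices are free, and $z$ determines the erased values outside $\operatorname{cyc}(X)$.*
2. *In the potential step the number of free vertices plus the length of $t$ is at most $|X|+|\operatorname{cyc}(\bar X)|$, and $(z,t)$ determines $y$.*

*All of this takes $O(g+\nu)$ operations. For the sum step, $O(|X|+\nu)$ suffice if $y$ vanishes on $\bar X$.*

*Proof.* Monotonicity is immediate from the definitions.

In the sum step, subtract the contribution of $\bar X$ from $z$. The result sums to zero on every component of $X$, so a running sum gives the last vertex of each component. The number of free vertices is the size of a spanning forest of $X$. An edge of $X\setminus\operatorname{cyc}(X)$ is a bridge. Up to sign, its value is the sum over one of its two sides, and a depth-first search finds all these sums.

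In the potential step, each known edge reveals a difference $z_j-z_i$. A graph search therefore expresses every $z_i$ relative to the smallest vertex of its component. If $\bar X$ has $\kappa$ components, the count in question is $(\kappa-1)+(g-\nu+1)=g-(\nu-\kappa)$. The bridges of $\bar X$ form a forest, so $\nu-\kappa\ge|\bar X|-|\operatorname{cyc}(\bar X)|$. ∎

**Interleaving.** Apply a step to $T$ disjoint graphs with the same vertex labels, whose sets of free vertices are independent and identically distributed. Collect the values of vertex $i$ in a vector $z^{(i)}\in A^T$.

A decoder that knows $z^{(1)},\dots,z^{(i-1)}$ also knows $z^{(i)}$, except in the graphs where $i$ is free. Those graphs form a $p_i$-random set, where $p_i=\Pr[i\text{ is free}]$. We may therefore replace each $z^{(i)}$ by an erasure sketch for rate $p_i$ and decode them in order. The erased sets for different $i$ are dependent, but we only take union bounds over $i$.

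**Lemma 6 (Erasure-Sketch).** *For every $\zeta\in(0,1/2)$ there is a length $T$ with $\zeta^{-2}\le T\le2^{O(\log^2(1/\zeta))}$ such that the following holds. For every $p\in[0,1]$ there is a random erasure sketch with at most $(p+\zeta)T$ outputs, for which a $p$-random set is decodable with probability at least $1-\zeta$. Encoding and decoding take $O(T)$ operations, and the description takes $O(T)$ words. The constants are independent of $\zeta$, $p$ and $A$.*

*Proof.* Let $\xi$ be a small constant multiple of $\zeta$.

*The graph.* Let $\ell$ be minimal with $0.72^{\ell-1}\le\xi$. Take a connected cubic graph with girth at least $\ell$ and $2^{O(\ell)}$ vertices [ES63], and subdivide every edge once. The result $G$ has $g=\xi^{-O(1)}$ edges and $\nu=5g/6$ vertices.

Suppose edges are kept independently with probability at most $0.6$. A kept cycle through a given edge contains a path of $\ell-1$ subdivided edges that starts at a fixed end of the corresponding cubic edge and avoids that edge. There are at most $2^{\ell-1}$ such paths. Hence
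$$\Pr[\text{a given edge lies on a kept cycle}]\le(2\cdot0.6^2)^{\ell-1}\le\xi.\tag{1}$$

*The recursion.* Let $D$ be minimal with $(5/6)^D\le\xi$. Put $T_0=\lceil g^D/\xi^2\rceil$, $T_j=g^jT_0$ and $T=T_D$. We define sketches $\Phi_{j,p}$ of length $T_j$, starting from the identity $\Phi_{0,p}$.

For $j\ge1$, write the input on the edges of $T_{j-1}$ copies of $G$ and apply the same step to every copy. The sum step may be used if $p\le0.6$, and the potential step if $p\ge0.4$. Output $\Phi_{j-1,p_i}(z^{(i)})$ for all $i$. In addition:

- After the potential step, output the vectors $t$.
- After the sum step, assign the $T_j$ inputs to cells as in Lemma 3 with $k=\lceil2\xi T_j\rceil$, and output the sum in each cell.

Call $X$ decodable if all $\nu$ derived sets are decodable and, after a sum step, $\operatorname{cyc}(X)$ is peelable. By Lemma 5 this family is closed under subsets. For such $X$, the decoder obtains $z$ by interleaving and then $y$ by Lemma 5. After a sum step it recovers the values on $\operatorname{cyc}(X)$ by peeling the cell sums.

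*Outputs.* We claim that $\Phi_{j,p}$ has at most $(p+e_j)T_j$ outputs, where $e_0=1$ and $e_j=\frac56e_{j-1}+120\xi$.

For the sum step, Lemma 5 gives $\sum_ip_i\le pg$, and there are $40k\le120\xi T_j$ cells. For the potential step, Lemma 5 and (1) show that $\sum_ip_i$ plus the length of $t$ is at most $(p+\xi)g$. The recursive calls add an excess of $\nu e_{j-1}T_{j-1}=\frac56e_{j-1}T_j$. This proves the claim, and $e_D\le721\xi$.

*Time.* A call does $O(T_j)$ work itself, and its recursive calls have total length $\frac56T_j$. The total is $O(T)$, and the same count bounds the description.

*Failure.* The recursion tree has at most $g^D$ internal nodes. Each sees an erased set that is random at its own rate and independent of its cell assignment.

At a sum step, $|\operatorname{cyc}(X)|$ is a sum of $T_{j-1}$ independent variables in $[0,g]$. By (1) its mean is at most $\xi T_j$, so it exceeds $k$ with probability at most $\exp(-\xi T_{j-1}/3)$. Otherwise Lemma 3 applies. Each node thus fails with probability $O(1/(\xi T_0))$, for a total of $O(\xi)$. ∎

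The choice of step at a node needs its rate only to within $0.1$. These choices form one of our fixed tables. They can be made from the root down, by simulating the erased sets $O(\log n)$ times per node.

### 4.2 A Sketch for One Block

Let $q=2\lceil1/\varepsilon\rceil$, let $T$ be the length from Lemma 6 for $\zeta=\varepsilon^2$, and put
$$\Lambda=Tq/2,\qquad F=2^{\lceil\log^{0.05}n\rceil},\qquad B=\lceil\log^{0.9}n\rceil,\qquad\delta=\log^{-0.4}n.$$
Then $\varepsilon^{-3}\le\Lambda\le2^{O((\log\log n)^2)}=F^{o(1)}$. The *Block-Sketch* has capacity $\Lambda$ and universe $[U_0]$, for a given $U_0\le u$.

**Slots.** If $U_0\le\Lambda F^2$, let $U=1$. Otherwise let $U\ge F$ be the largest power of two not exceeding $U_0/(\Lambda F)$. Put
$$g=\max\{q,\lceil U_0/(UT)\rceil\},\qquad M=gT,\qquad p=\Lambda/M=q/(2g)\le1/2.$$
Then $M\le2\Lambda F^2$, we have $M\ge\Lambda F$ when $U>1$, and
$$U_0\le MU\le(1+\varepsilon)\max\{U_0,2\Lambda\}.\tag{2}$$
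Write a key as $(x_1,x_2)\in\mathbb Z_M\times[U]$. Its *slot* is $\pi(x_1+\psi(x_2))$, where $\psi$ is an affine hash and $\pi$ is a stored random permutation of $\mathbb Z_M$. The slot and $x_2$ together determine the key.

**Moduli.** There are two cases for the multiplicities.

- If $2L<F^2$, let $r$ be a prime in $(F^2,2F^2]$, let $R$ be the set of residues of $\pm1,\dots,\pm L$ modulo $r$, and let $Q=1$.
- Otherwise let $r$ be a random prime in $[F,2F]$ and let $R$ contain all non-zero residues. Let $Q$ be the least integer that is at least $(2L+1)/r$ and not divisible by $r$.

In both cases $rQ\ge2L+1$ and $|R|Q\le2L(1+O(1/F))$.

Let $P=1$ if $U=1$, and otherwise let $P$ be a random prime in $[U,(1+1/\log n)U]$. By the prime number theorem with its classical error term, each random prime is drawn from at least $F/\operatorname{polylog}n$ candidates.

Adding $f$ copies of a key adds $f\bmod r$ to the *tag* of its slot. It also adds $(f,fx_2)\in A=\mathbb Z_Q\times\mathbb Z_P$ to the slot's *payload*. Neither is stored directly.

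**Storing the tags.** Cut the slots into buckets of $s=\lceil B/p\rceil$, padding the last one with zeros. Let $\mathcal C$ be the set of vectors in $(R\cup\{0\})^s$ with at most $(1+\delta)ps$ non-zeros. Concavity of $H$ gives
$$\log|\mathcal C|\le(1+\delta)\bigl(sH(p)+ps\log|R|\bigr)+\log(s+1)=O(B\log F)=o(\log n).\tag{3}$$
Choose a uniform matrix over $\mathbb F_r$ with $s$ columns and $\lceil\log_r(F|\mathcal C|)\rceil$ rows. For each bucket we store its *syndrome*, the product of this matrix with the bucket's tag vector.

A syndrome has $o(\log n)$ bits. Tables of size $n^{o(1)}$ thus let us update or add syndromes in constant time. Another such table lists the non-zeros of the member of $\mathcal C$ with a given syndrome, or nothing if there is no unique such member.

**Storing the payloads.** Cut the slots into $T$ groups of $g$. Give each slot an independent random row in $[q]$ and column in $[q]$. Each group becomes a bipartite multigraph on $2q$ vertices, to whose payloads we apply the sum step.

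The *loose form* consists of the syndromes and the $2qT=4\Lambda$ vertex sums. An update changes one syndrome and two sums.

The *pressed form* keeps the syndromes and replaces each $z^{(i)}$ by its Erasure-Sketch for rate $p_i$. Here $p_i$ is the probability that $i$ is free, over the random endpoints and a $p$-random set of slots. Since $\sum_ip_i\le pg=q/2$, the pressed form has at most $(1+4\varepsilon^2)\Lambda$ symbols from $A$. We pack them using [DPT10].

**Decoding.**

1. Look up all tags, and let $X$ be the set of slots with a non-zero tag. Always $|X|\le(1+\delta)(\Lambda+B+1)\le2\Lambda$.
2. Treat $X$ as erased and all other payloads as zero. Recover the vertex sums by interleaving, and then the payloads on $X\setminus\operatorname{cyc}(X)$.
3. For each of these slots, find $f\in[-L,L]$ from its residues modulo $r$ and $Q$. Then compute $x_2=(fx_2)/f\bmod P$ and the key. Discard results that are undefined or out of range.

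All divisors in the last step are known before any division is needed. Montgomery's trick [Mon87] therefore inverts them with $O(\Lambda)$ multiplications and one run of Euclid's algorithm, which takes $O(w)\le O(\Lambda)$ steps.

**Lemma 7 (Block-Sketch).** *The pressed form has $I(MU,\Lambda)+O(\Lambda/\log^{1/3}n)$ bits, and the loose form has $O(I(MU,\Lambda))$ bits. The seed and tables take $n^{o(1)}$ bits. Updates take $O(1)$ time, and pressing and decoding take $O(\Lambda)$ time. The output always lies in $\mathcal V(U_0,2\Lambda,L)$. For each $v\in\mathcal V(U_0,\Lambda,L)$ the expected error is $O(\varepsilon\Lambda)$.*

*Proof.* The time bounds follow from Lemmas 5 and 6. In particular, decoding never scans the $M$ slots.

*Size.* There are at most $M/s+1$ syndromes of $\log|\mathcal C|+O(\log F)$ bits each. By (3) they take
$$MH(p)+\Lambda\log|R|+O(\delta\Lambda\log F)$$
bits, where $\delta\log F=O(\log^{-0.35}n)$. The payload symbols take $\Lambda(\log U+\log Q)+O(\Lambda/\log n)$ bits. The total is at most
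$$MH(\Lambda/M)+\Lambda\log U+\Lambda\log(2L)+O(\Lambda/\log^{1/3}n).$$
Now $MH(\Lambda/M)=\Lambda\log\frac M\Lambda+(M-\Lambda)\log\frac M{M-\Lambda}$, and the second term increases with $M$. So the first three terms above sum to at most $I(MU,\Lambda)$. The loose form is larger by at most a constant factor.

*Error.* Two keys with equal $x_2$ never share a slot. Two with different $x_2$ do so with probability at most $2/M$, and in that case $M\ge\Lambda F$. Hence any collision occurs with probability at most $\Lambda/F$. A multiplicity has $O(w)$ prime factors, so a random prime $r$ or $P$ divides some multiplicity with probability at most $\Lambda\operatorname{polylog}(n)/F$.

Assume that neither event occurs. Because of $\pi$, the occupied slots form a uniform subset $X$ of size $\|v\|_0\le\Lambda$, independent of the endpoints and the Erasure-Sketches. A $p$-random set $X_p$ has at least $\Lambda$ elements with probability at least $1/2$, since a binomial variable with integer mean has that mean as its median. Thus
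$$\mathbb E\,\phi(X)\le2\,\mathbb E\,\phi(X_p)\quad\text{for every non-negative increasing }\phi.$$
We apply this three times.

- Some bucket has more than $(1+\delta)ps$ occupied slots with probability at most $2\Lambda\exp(-\delta^2B/3)\le\varepsilon$.
- Some $z^{(i)}$ has an undecodable erased set with probability at most $2\cdot2q\varepsilon^2=O(\varepsilon)$.
- Within a group, a given sequence of $2j$ distinct slots lies in $X_p$ and closes up, sharing rows and columns alternately, with probability $p^{2j}q^{-2j}$. The group thus has at most $\sum_{j\ge1}(pg/q)^{2j}=1/3$ edges on cycles in expectation. Hence $\mathbb E|\operatorname{cyc}(X)|\le2T/3=O(\varepsilon\Lambda)$.

Finally, a bucket whose tag vector is in $\mathcal C$ shares its syndrome with another member with probability at most $1/F$. Over all buckets this contributes $\Lambda/F$.

The bad events have total probability $O(\varepsilon)$ and cause error at most $3\Lambda$. In their absence the error is $|\operatorname{cyc}(X)|$. ∎

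### 4.3 A Sketch using Partitioning to Reach Full Capacity

The next lemma turns a small expected error per block into a small total error with very high probability. We will use it twice, with different block capacities.

**Lemma 8.** *Let $n/\operatorname{polylog}n\le k\le n$ and $\log n\le\Lambda\le n^{1/20}$, and put $\theta=\Lambda^{-1/3}$. There are $N\le(1+O(\theta))k/\Lambda$, $U_0\le u/N+2$ and a random injection $[u]\to[N]\times[U_0]$, computed and inverted in $O(1)$ time, with the following property.*

*Suppose a sketch for the universe $[U_0]$ has seed and tables of at most $n^{1/4}$ bits, outputs at most $2\Lambda$ keys, and has expected error at most $\rho\Lambda$ on each vector in $\mathcal V(U_0,\Lambda,L')$. Using it for each of the $N$ blocks gives error $O((\rho+\theta)k)$ on each $v\in\mathcal V(u,k,L')$, except with probability $\exp(-n^{0.4})+\gamma$. All seeds and tables together take $O(n^{3/4})$ words.*

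*Proof.* Put $N_1=\lceil\sqrt n\rceil$ and $\mu=k/N_1$. Write a key as $(a,x')$ with $a\in\mathbb Z_{N_1}$, and send it to *part* $a+h(\varphi(x'))$ under the name $x'$. Here $h$ is $N_1$-wise independent, obtained from Lemma 4 with $\beta=0.1$.

Assume $\varphi$ is injective on the names that occur. Each name contributes at most one key to a given part. So the load of a part is a sum of $N_1$-wise independent indicators with mean at most $\mu$. By [SSS95], all loads are at most $(1+\theta)\mu$, except with probability $N_1\exp(-\lfloor\theta^2\mu/3\rfloor)$. Fix such an outcome.

Split every part in the same way into $N_2=\lceil(1+4\theta)\mu/\Lambda\rceil$ blocks, this time applying an affine hash directly to the name. Each part has its own affine hash and its own block seed, which its blocks share. Let $N=N_1N_2$.

The load $Y$ of a block is a sum of pairwise independent indicators. Its mean is at most $(1-\theta)\Lambda$ and its variance at most $\Lambda$. Chebyshev's inequality gives $\Pr[Y>\Lambda]\le\theta$, and
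$$\mathbb E[Y\mathbf 1_{Y>\Lambda}]\le\theta\Lambda+\frac{\operatorname{Var}Y}{\theta\Lambda}\le2\theta\Lambda.$$
An overfull block has error at most $Y+2\Lambda$, so every block has expected error $O((\rho+\theta)\Lambda)$.

The errors of the parts are independent and bounded by $O(\mu)$. By Hoeffding's inequality their sum exceeds its mean by $\theta k$ with probability $\exp(-\Omega(\theta^2N_1))$. Since $\theta^2\ge n^{-1/30}$, both tail bounds are below $\frac12\exp(-n^{0.4})$. ∎

### 4.4 The Backyard

**Lemma 9 (Backyard).** *For $k=\Theta(\varepsilon n)$ there is a linear sketch of $O(n/\log n)$ bits with update time $O(1)$ and decoding time $O(n)$. It recovers each $v\in\mathcal V(u,k,2L)$, except with probability $\exp(-n^{0.4})+2\gamma$.*

*Proof.* Every update goes to both of two stages.

*First stage.* Apply Lemma 8 with block capacity $\Lambda'=\lfloor n^{1/20}\rfloor$ to the following IBLT. An affine hash $\psi$ maps keys to $[\Lambda'^3]$. A random table assigns to each hash value four cells, as in Lemma 3 with capacity $\Lambda'$, and a uniform checksum $\chi\in\mathbb F_{p^*}$. Each cell stores the sum of $f\cdot(1,x,\chi(\psi(x)))$ over its keys, modulo $p^*$.

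A cell $(a,b,e)$ *passes* if $a\ne0$ and $e=a\,\chi(\psi(b/a))$. The decoder repeatedly removes $a$ copies of $b/a$ for a passing cell, at most $\Lambda'$ times. It returns zero if the result is not in $\mathcal V(U_0,\Lambda',2L)$.

With probability $1-O(1/\Lambda')$, the hash $\psi$ is injective on the block's keys and these are peelable. Consider the run in which exactly the cells with one key pass. This run does not depend on $\chi$ and makes $O(\Lambda')$ tests. A cell with several keys contains one whose hash differs from $\psi(b/a)$, so it passes with probability at most $1/p^*$. Hence the actual run agrees with this one with probability $1-O(1/\Lambda')$.

The expected error of a block is therefore $O(1)$, and Lemma 8 bounds the total error by $n^{0.99}$. The stage has $O(k)$ cells. Even with Euclid's algorithm for each division, it decodes in time $O(kw)=O(n/\log n)$.

*Second stage.* We first recover *every* vector $y$ over $\mathbb F_{p^*}$, indexed by $[n^{c+3}]$, with at most $n^{0.99}$ non-zeros. Take $\Gamma$ from Lemma 4 for sets of size $2n^{0.99}$, with $\beta=0.001$. Index $i$ adds $(y_i,iy_i)$ to each cell $(j,\Gamma_j(i))$.

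In one round, accept every pair $(i,a)$ with $a\ne0$ for which more than $d/2$ cells of $i$ equal $(a,ia)$. Then subtract all accepted pairs. Let $Y$ be the support before the round.

- By expansion, at most $d|Y|/8$ incidences between $Y$ and its cells involve shared cells. So all but $|Y|/4$ indices of $Y$ are accepted with their correct value.
- An accepted index outside $Y$ has more than half of its cells among those of $Y$. For a set $W$ of at most $|Y|$ such indices, expansion gives $\frac{15}{16}(|Y|+|W|)\le|Y|+|W|/2$, so $|W|\le|Y|/7$. Hence there are at most $|Y|/7$ of them in all.

The support thus halves in each round. Candidates can be read off the $O(n^{0.991})$ cells, so $O(\log n)$ rounds take $o(n)$ time.

We keep two such sketches, for $y_i=\sum_{\varphi(x)=i}v_x$ and $y'_i=\sum_{\varphi(x)=i}xv_x$. After the output of the first stage is subtracted, at most $n^{0.99}$ keys remain, with multiplicities in $[-4L,4L]$. If $\varphi$ is injective on them, each $y_i\ne0$ is the multiplicity of the key $y'_i/y_i$. ∎

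### 4.5 The Pressed Sketch, Proof of Theorem 1

The Pressed Sketch has two components with independent randomness. The main component applies Lemma 8, with $k=n$, to the Block-Sketch. Here $\rho=O(\varepsilon)$ and $\theta\le\varepsilon$, so its error is at most $C\varepsilon n$ for a constant $C$, except with probability $\exp(-n^{0.4})+\gamma$. The other component is a Backyard of capacity $\lceil C\varepsilon n\rceil$.

The value $S(v)$ consists of the pressed forms of all blocks and the Backyard. It is a linear function of $v$.

**Size (a).** We have $N\Lambda\le(1+O(\varepsilon))n$. By (2) and $u\ge2n$, also $NMU\le(1+O(\varepsilon))u$. The properties of $I$ give
$$N\cdot I(MU,\Lambda)=I(NMU,N\Lambda)\le(1+O(\varepsilon))\,I(u,n)\le\mathrm{OPT}+O(n/\log n).$$
The excess in Lemma 7 adds $O(n/\log^{1/3}n)$ bits. The Backyard, all seeds and tables, and one offset per part add $O(n/\log n)$.

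**Updates (b).** We maintain the loose forms and the Backyard, in $O(\mathrm{OPT})$ bits and $O(1)$ time per update. Pressing all blocks takes $O(N\Lambda)=O(n)$ time. Sketches are added symbol by symbol.

**Decoding (c).** Decode all blocks and subtract the result from the Backyard. The remaining vector has entries in $[-2L,2L]$ and is independent of the Backyard's randomness, so Lemma 9 recovers it.

To add these $O(\varepsilon n)$ corrections to the main output, sort them by block. Match them to that block's output through a reusable array indexed by slot. The total time is $O(n)$. The failure probability is at most $2\exp(-n^{0.4})+3\gamma$.

**Less memory (d).** Store only the pressed forms and the Backyard. Update the Backyard directly, and append each update to a buffer of $\lceil\eta n\rceil$ entries. When the buffer is full, swap it for an empty one.

While the new buffer fills, sort the old one by block using counting sort. For each block in turn, build the loose form of its pending updates in scratch space, press it, and add it to the stored block. This is $O(n)$ work, or $O(1/\eta)$ per update. It needs $O(\eta n+N)+n^{o(1)}$ extra words, and $Nw=O(n/\log n)$. A request for $S(v)$ first empties both buffers in $O(n)$ time. ∎

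*Proof of Corollary 2.* In the Block-Sketch take $r=2$, $R=\{1\}$ and $A=\mathbb F_2^{\log U}$, and let the payload be the XOR of the values $x_2$. No multiplicity is stored and no division is needed, so the term $n\log(2L)$ disappears from $I$.

In the Backyard, replace all sums by XORs of bit strings, with checksums of $\lceil\log p^*\rceil$ bits. Since $\varphi$ is the identity, one copy of the second stage suffices. The proofs are otherwise unchanged. ∎

## 5 Lower Bounds and Where They Apply

Any sketch with success probability $1/2$ needs $\mathrm{OPT}-1$ bits, and writing out $n$ keys takes $\Omega(n)$ time. Theorem 1 is therefore optimal up to the $o(n)$ term in the size and the constants in the running times.

There is no conflict with the space lower bounds of [KPW26, X+26]. Our loose form has local updates and a constant-factor overhead. Our pressed form has vanishing overhead, but one key may affect many of its symbols. The failure bound of [KPW26] assumes that keys choose their cells independently, which is not true of a fixed expander.

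Some failure probability is nevertheless inherent in a loose form, and its stretched-exponential shape cannot be improved. The argument is cell sampling, as in [LNN15].

**Proposition 10.** *Let $\alpha\in(0,1]$ and $t\ge1$ be constants, and let $n^{1+\alpha}\le u\le n^{O(1)}$. Suppose a sketch is computed from an array of $O(n)$ words of $O(\log n)$ bits. Suppose also that an update to $x$ changes at most $t$ words, whose addresses depend only on $x$ and the seed. Then some set of at most $n$ keys is decoded wrongly with probability at least $\exp(-n^{1-\Omega(1)})$.*

*Proof.* Fix the seed, and pad the array to at least $n$ words. A random set $Z$ containing an $n^{-\alpha/(2t)}$ fraction of the words covers all words of a given key with probability $\Omega(n^{-\alpha/2})$. So some such $Z$ covers $\Omega(n^{1+\alpha/2})$ keys.

Let $k$ be a large constant multiple of $|Z|$. These keys have $n^{\Omega(k)}$ subsets of size $k$, which exceeds the $n^{O(|Z|)}$ possible contents of $Z$. Hence every seed fails on some $k$-set, and some $k$-set fails with probability at least $u^{-k}$. ∎

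## 6 Conclusion

A linear multiset sketch can be within $o(n)$ bits of the minimum while spending constant time per key on updates, output and decoding. The construction is asymptotic and not practical as it stands. Some questions remain.

1. Can the redundancy be lowered to $n^{1-\Omega(1)}$ bits at the same running times?
2. Can the stretched-exponential failure bound be reached without a fixed expander table?
3. How fast can updates be if the sketch has $O(\mathrm{OPT})$ bits and never fails?

## A Peeling and Expansion

*Proof of Lemma 3.* Suppose none of $i\ge2$ items is alone in a given table. Then at least $i/2$ of them land in a cell already taken, which has probability at most $2^i(i/10k)^{i/2}$. A union bound over subsets, using all four tables, gives
$$\sum_{i=2}^k\Bigl(\frac{ek}{i}\Bigr)^i16^i\Bigl(\frac i{10k}\Bigr)^{2i}\le\sum_{i=2}^k\Bigl(\frac i{2k}\Bigr)^i=O(1/k).\qquad∎$$

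*Proof of Lemma 4.* Let $\sigma=\lceil n^\beta\rceil$, $\ell=\lceil(c+3)/\beta\rceil$ and $\kappa=1/(16\ell)$. Tabulate a random map $\Gamma^0:[m]\times[\sigma]\to[m]^{d_0}$.

For a set of $i\le k$ arguments, each of the $d_0i$ values repeats an earlier one in its coordinate with probability at most $n^{-\beta}$. More than $\kappa d_0i$ repeats thus occur with probability at most $2^{d_0i}n^{-\beta\kappa d_0i}$. There are $n^{O(i)}$ such sets. So for a large constant $d_0$, with probability $1-n^{-c}$, the map $\Gamma^0$ expands every set of size at most $k$ by a factor $(1-\kappa)d_0$.

Write an argument of $\Gamma$ as $\ell$ characters from $[\sigma]$. Define $\Gamma^{(1)}(x_1)=\Gamma^0(0,x_1)$ and
$$\Gamma^{(i+1)}_{j,j'}(x,x_{i+1})=\Gamma^0_{j'}\bigl(\Gamma^{(i)}_j(x),\,x_{i+1}\bigr).$$
Let $|Y|\le k$, and split $Y$ by its last character. By induction, the sets $\{(\Gamma^{(i)}_j(x),x_{i+1}):(x,x_{i+1})\in Y\}$, taken over all $j$, have total size at least $((1-\kappa)d_0)^i|Y|$. Each has size at most $k$, so $\Gamma^0$ expands it by another factor $(1-\kappa)d_0$. Take $\Gamma=\Gamma^{(\ell)}$ and $d=d_0^\ell$, and note that $(1-\kappa)^\ell\ge15/16$. ∎
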